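\documentclass[oneside,12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\bQ}{{\bar{\QQ}}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\lieg}{\mathfrak{g}}
\newcommand{\liel}{\mathfrak{l}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\ra}{\rightarrow}

\begin{document}

\title[Hyperelliptic varieties and Enriques manifolds]
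{Hyperelliptic varieties and Enriques manifolds over the integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that no hyperelliptic variety, of any dimension, has a smooth proper model over the integers.
The same holds for Enriques manifolds, except possibly for sixfolds of index four whose universal covering
lies outside the known deformation types. Both statements are instances of a result on the
Beauville--Bogomolov decomposition of varieties with $c_1=0$ and everywhere good reduction.
We also extend the vanishing theorem of Fontaine and Abrashkin to all degrees, for classes that become
polynomials in classes of degree one on some covering. The method is to apply Fontaine's classification of
$7$-adic representations with small weights to Lie algebras acting on cohomology.
Further ingredients are the Looijenga--Lunts--Verbitsky algebra, the holomorphic Lefschetz formula,
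and Minkowski's theorem.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Can a variety over $\QQ$ with vanishing first Chern class have good reduction at every prime?
For abelian varieties the answer is negative, by the theorem of Fontaine \cite{Fontaine 1985} and
Abrashkin \cite{Abrashkin 1985}. Later the same authors proved that the complex fiber of a smooth proper
scheme over $\ZZ$ satisfies
\begin{equation}
\label{low degree}
h^{p,q}=0\qquad\text{for $p\neq q$ and $p+q\leq 3$}
\end{equation}
(\cite{Abrashkin 1990}, \cite{Fontaine 1993}). Among the four classes of surfaces with $c_1=0$,
this disposes of the abelian, bielliptic and K3 surfaces. Enriques surfaces satisfy \eqref{low degree}.
They were excluded by Schr\"oer \cite{Schroeer 2023}, through an analysis of the fiber in characteristic two.

Recent work on smooth proper schemes over $\ZZ$ concerns surfaces of negative Kodaira dimension
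\cite{BMP 2026}, Fano threefolds \cite{IKTT 2026}, and hypersurfaces \cite{Chenevier 2026}.
The explicit formula predicts restrictions well beyond the range \eqref{low degree}, but these depend on
conjectural properties of $L$-functions (\cite{Mestre 1986}, \cite{Chenevier; Lannes 2019}, \cite{Chenevier 2026}).

Each of the four classes of surfaces has a counterpart in higher dimensions. Two of these, the abelian varieties and
the hyperk\"ahler manifolds, violate \eqref{low degree}. The other two are their free quotients.
A \emph{hyperelliptic variety} is a quotient of an abelian variety by a free action of a finite group
that is not itself abelian \cite{Lange 2001}. An \emph{Enriques manifold} is a quotient of a hyperk\"ahler
manifold by a free action of a non-trivial finite group, whose order is called the \emph{index}
(\cite{Oguiso; Schroeer 2011}, see also \cite{BNS 2011}).

Many of these quotients satisfy \eqref{low degree}. In the hyperelliptic case no vanishing theorem in a bounded range
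of degrees could suffice. In every odd dimension $n\geq 3$ there are complex Hantzsche--Wendt manifolds,
with holonomy group $(\ZZ/2\ZZ)^{n-1}\subset\operatorname{SU}(n)$, see \cite{Halenda 2015},
and all their off-diagonal Hodge numbers lie in degree $n$. Our first result holds without restriction on the dimension:

\begin{maintheorem}
{\rm (see Thm.\ \ref{no hyperelliptic})}
No smooth proper scheme over $\ZZ$ has a hyperelliptic variety as complex fiber.
\end{maintheorem}

It follows from an extension of \eqref{low degree} to all degrees, for classes that become polynomials in
classes of degree one on some variety lying over the complex fiber (Theorem \ref{abelian type}).
For the other class of quotients we obtain:

\begin{maintheorem}
{\rm (see Cor.\ \ref{no enriques})}
No smooth proper scheme over $\ZZ$ has an Enriques manifold as complex fiber, unless this manifold has
dimension six and index four and its universal covering belongs to none of the three known
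deformation types of hyperk\"ahler sixfolds.
\end{maintheorem}

In dimension two this is Schr\"oer's theorem, which we quote and do not reprove. In the dimensions $4,8,10,\ldots$
nothing is assumed about the deformation type. We have not been able to remove the hypothetical exception in dimension six.

Both results fit into a general statement. A smooth projective variety with $c_1=0$ has a finite \'etale covering
$A\times Y\times Z$, where $A$ is abelian, $Y$ is a product of hyperk\"ahler manifolds, and $Z$ is a product of
Calabi--Yau manifolds of dimension at least three.

\begin{maintheorem}
{\rm (see Thm.\ \ref{structure})}
Suppose that the variety is the complex fiber of a smooth proper scheme over $\ZZ$.
Then all its holomorphic forms come from $Z$. If $A\neq 0$, then $Z$ has a factor of odd dimension.
If $Z$ is a point, then each factor of $Y$ is a K3 surface or a sixfold outside the known deformation types.
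\end{maintheorem}

In dimension at most five, this leaves only the varieties whose universal covering is a Calabi--Yau fourfold or
fivefold, or a product of two K3 surfaces. Our methods do not decide whether these occur.

The main point is as follows. The Hodge--Tate weights in the cohomology of these varieties may fill an arbitrarily long
interval, but the cohomology carries Lie algebras of operators whose weights are only $-1,0,1$.
By Fontaine's theorem, such operators commute with the Galois group, and in particular with complex conjugation.
Among them are operators defined by the Hodge grading, which complex conjugation reverses.
That the Lie algebras attached to abelian varieties have these small weights is classical
(\cite{Deligne 1972}, \cite{Serre 1979}), and Schoen \cite{Schoen 1996} used this kind of restriction to study
domination by products of curves. For hyperk\"ahler manifolds the relevant algebra is due to
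Verbitsky \cite{Verbitsky 1996} and Looijenga and Lunts \cite{Looijenga; Lunts 1997}; its relation to
motivic Galois groups was studied by Floccari, Fu and Zhang \cite{FFZ 2021}.

Here is the plan. Section \ref{Conductor one} contains the statement on operators.
In Section \ref{Abelian type} we apply it to classes of abelian type and to hyperelliptic varieties,
and in Section \ref{Decomposition} to the Beauville--Bogomolov decomposition.
Section \ref{Free actions} is complex geometry: it determines what the resulting condition means for free actions on
products of hyperk\"ahler manifolds. One of the two surviving cases is eliminated in Section \ref{Order six},
by reduction modulo three. Section \ref{Proof} assembles the results.

\section{Representations of conductor one}
\label{Conductor one}

Let $\bQ\subset\CC$ be the field of algebraic numbers, $\Gamma=\Gal(\bQ/\QQ)$, and $c\in\Gamma$ the complex conjugation.
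Galois representations are continuous and finite-dimensional, with coefficients in $\QQ_7$ unless stated otherwise.
Hodge--Tate weights are normalized so that $\QQ_7(-1)$ has weight one.
For a smooth proper variety $W$ over a number field, $H^i(W_\bQ,\QQ_7)$ is then Hodge--Tate at every place over $7$,
and the weight $p$ occurs with multiplicity $h^{p,i-p}$, by \cite{Faltings 1988}.

A representation of $\Gamma$ has \emph{conductor one} if it is unramified outside $7$ and crystalline at $7$.
This property is preserved by subquotients, duals, tensor products and Tate twists.
Such a representation is \emph{pure of degree $i$} if the eigenvalues of a geometric Frobenius at the prime $2$ are algebraic
numbers all of whose complex absolute values equal $2^{i/2}$. We rely on the following result
(\cite{Fontaine 1993}, Th\'eor\`eme 2), from which Fontaine deduces \eqref{low degree}:

\begin{theorem}[Fontaine]
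\label{fontaine}
If a representation of conductor one has its Hodge--Tate weights among four consecutive integers,
then each of its composition factors is of the form $\QQ_7(j)$.
\end{theorem}

For a single weight, one has a more precise and more elementary statement:

\begin{lemma}
\label{one weight}
A representation $V$ of conductor one whose only Hodge--Tate weight is $w$ is a direct sum of copies of $\QQ_7(-w)$.
\end{lemma}

\proof
A crystalline representation with all weights zero is unramified. So $V(w)$ is unramified at every prime,
and therefore trivial by Minkowski's theorem.
\qed

\medskip
Let $E$ be a representation of an open subgroup $\Gamma'\subset\Gamma$. We call it \emph{narrow} if,
for every decomposition group $D\subset\Gamma$ over $7$, its restriction to $D\cap\Gamma'$ is Hodge--Tate with weights
in $\{-1,0,1\}$. This condition is unaffected by shrinking $\Gamma'$. It passes to subquotients, finite direct sums,
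and conjugates under elements of $\Gamma$.

\begin{proposition}
\label{narrow}
Let $V$ be a pure representation of conductor one, and $E\subset\End(V)$ a subspace that is stable under
an open subgroup of $\Gamma$ and narrow. Then every element of $E$ commutes with the action of $\Gamma$.
\end{proposition}

\proof
There are only finitely many conjugates $\gamma E\gamma^{-1}$ with $\gamma\in\Gamma$, and each of them is narrow.
Their sum $E'$ is thus a narrow $\Gamma$-subrepresentation of $\End(V)$. It has conductor one,
so its composition factors have the form $\QQ_7(j)$ by Theorem \ref{fontaine}.
Since $\End(V)$ is pure of degree zero, only $j=0$ occurs. By Lemma \ref{one weight}, the group $\Gamma$ acts trivially on $E'$.
\qed

\medskip
\emph{For the rest of the paper, $X$ denotes a smooth proper scheme over $\ZZ$ with connected complex fiber.}
The representation $H^i(X_\bQ,\QQ_7)$ has conductor one, by smooth proper base change and \cite{Faltings 1989},
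and is pure of degree $i$, by \cite{Deligne 1980}. We identify it with $H^i(X(\CC),\QQ)\otimes\QQ_7$.
Then $c$ acts as the involution $F_\infty$ of $H^i(X(\CC),\QQ)$ induced by complex conjugation on $X(\CC)$.
As the latter map is antiholomorphic, the $\CC$-linear extension of $F_\infty$ satisfies
\begin{equation}
\label{swap}
F_\infty(H^{p,q})=H^{q,p}.
\end{equation}

\begin{lemma}
\label{second cohomology}
The group $\Gamma$ acts on $H^2(X_\bQ,\QQ_7)$ by scalars, and $F_\infty$ acts by $-1$.
\end{lemma}

\proof
By Theorem \ref{fontaine} and purity, all composition factors are $\QQ_7(-1)$. Now apply Lemma \ref{one weight}.
\qed

\medskip
This expresses that the local system of numerical classes of invertible sheaves is constant, as in
\cite{Schroeer 2023}, Proposition 5.5. We shall use it to keep the Galois group from moving the factors of a
universal covering.

\section{Classes of abelian type}
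\label{Abelian type}

In this section we apply Proposition \ref{narrow} to the Lie algebra of the image of the Galois group.

\begin{theorem}
\label{abelian type}
Let $f:W\ra X_\CC$ be a surjective morphism from a smooth projective complex variety, and let
$N\subset H^i(X(\CC),\QQ)$ consist of the classes whose pullback lies in the subring generated by $H^1(W,\QQ)$.
Then the Hodge structure $N$ has $N^{p,q}=0$ for $p\neq q$.
\end{theorem}

\proof
Spread out $f$ to a family of surjections $W_t\ra X_\CC$ with $W_t$ smooth and projective, parameterized by a
smooth connected variety over $\bQ$. The resulting subspaces $N_t$ form the kernel of a map of local systems
whose source is constant, so they do not depend on $t$. We may therefore assume that $W$ and $f$ are defined over
a number field $K\subset\bQ$.

The map $f^*$ is injective, so $N_7=N\otimes\QQ_7$ is a subquotient of $H^1(W_\bQ,\QQ_7)^{\otimes i}$
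as a representation of $\Gal(\bQ/K)$. Let $V\subset H^i(X_\bQ,\QQ_7)$ be the sum of the $\Gamma$-conjugates of $N_7$.
It has conductor one and is pure of degree $i$.
Let $M$ be the direct sum of the first cohomology groups of the finitely many conjugates of $W$.
For a suitable open subgroup $\Gamma'$, the representation $V$ is a subquotient of $M^{\otimes i}$.
So the image of $\Gamma'$ in $\GL(V)$ is a quotient of its image in $\GL(M)$.
Both are compact $7$-adic Lie groups, and we get a $\Gamma'$-equivariant surjection $\lieg_M\ra\lieg_V$ of their Lie algebras.
The Hodge--Tate weights of $M$ are $0$ and $1$. Hence $\lieg_M\subset\End(M)$ is narrow, and so is $\lieg_V\subset\End(V)$.

By Proposition \ref{narrow}, the algebra $\lieg_V$ commutes with $\Gamma$. Exponentiating, we see that the image of
$\Gamma$ in $\GL(V)$ has an open central subgroup. Choose a finite extension $F$ of $\QQ_7$ such that the composition
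factors $U$ of $V\otimes F$ are absolutely irreducible. By Schur's Lemma, $\Gamma$ acts on $\End_F(U)$ through a
finite quotient. So this representation has only the Hodge--Tate weight zero, which means that $U$ has a single weight $w$.
Lemma \ref{one weight} and purity give $2w=i$. Thus $V$ itself has only this weight, and $\Gamma$ acts on $V$ by scalars,
again by Lemma \ref{one weight}. In particular $F_\infty$ acts on $N$ by a scalar, and the assertion follows from \eqref{swap}.
\qed

\begin{theorem}
\label{no hyperelliptic}
The complex fiber $X_\CC$ is not a hyperelliptic variety.
\end{theorem}

\proof
Let $A\ra X_\CC$ be a finite \'etale covering by a non-zero abelian variety.
The ring $H^*(A,\QQ)$ is generated in degree one, so Theorem \ref{abelian type} gives
$h^{0,q}(X_\CC)=0$ for all $q>0$. Thus $\chi(\O_{X_\CC})=1$.
But Euler characteristics are multiplicative in \'etale coverings, and $\chi(\O_A)=0$.
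\qed

\begin{corollary}
If $X_\CC$ is the image of a product of curves under a dominant rational map, then it carries no non-zero holomorphic form
of positive degree. If $X_\CC$ is projective with nef tangent bundle, then it is a Fano variety.
\end{corollary}

\proof
In the first case, resolve the rational map to a morphism $W\ra X_\CC$. Holomorphic forms are birationally invariant,
so those on $W$ are polynomials in one-forms, and Theorem \ref{abelian type} applies.

In the second case there is a finite \'etale covering $W\ra X_\CC$ whose Albanese map $W\ra A$ is a smooth fibration
with Fano fibers (\cite{DPS 1994}, Main Theorem). Then $H^*(W,\O_W)=H^*(A,\O_A)$ is generated in degree one,
and the theorem gives $\chi(\O_{X_\CC})=1$. So $\chi(\O_A)\neq 0$, whence $A=0$.
Thus $W$ and $X_\CC$ are Fano.
\qed

\section{The Beauville--Bogomolov decomposition}
\label{Decomposition}

In this section we assume that $X_\CC$ is projective, with $c_1=0$ in rational cohomology.
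A \emph{hyperk\"ahler manifold} is a simply connected compact K\"ahler manifold whose holomorphic two-forms are
the multiples of a symplectic form $\sigma$; its algebra of holomorphic forms is then generated by $\sigma$.
K3 surfaces are included. A \emph{Calabi--Yau manifold} is simply connected of dimension at least three,
with trivial canonical bundle and no holomorphic forms in intermediate degrees.

By \cite{Beauville 1983a}, there is a finite \'etale covering
$$
\tilde{X}=A\times Y\times Z\longrightarrow X_\CC,\qquad Y=Y_1\times\ldots\times Y_s,
$$
where $A$ is abelian, the $Y_j$ are hyperk\"ahler, and $Z$ is a product of Calabi--Yau manifolds.
Every connected finite \'etale covering of $\tilde{X}$ has the same shape, so we may take the covering to be Galois, with group $G$.
Isomorphisms between such products are products of isomorphisms between the factors, up to a permutation
(\cite{Beauville 1983a}, \cite{Beauville 1983b}). In particular $G$ acts diagonally on $A\times Y\times Z$ and permutes the $Y_j$.
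The covering and the action of $G$ descend to $\bQ$. After spreading out and specializing the product decomposition,
we may assume that all these data are defined over a number field $K$.

We next recall the following facts on a hyperk\"ahler manifold $Y_j$ (\cite{Verbitsky 1996},
\cite{Looijenga; Lunts 1997}, Section 4, see also \cite{GKLR 2022}, Section 2).
Consider the classes in $H^2(Y_j,\QQ)$ that satisfy the Hard Lefschetz Theorem. Their Lefschetz and dual Lefschetz operators
generate a graded Lie subalgebra of $\End H^*(Y_j,\QQ)$. Let $\liel_j$ be the derived algebra of its part of degree zero. Then:
\begin{enumerate}
\item Restriction to $H^2$ identifies $\liel_j$ with the orthogonal Lie algebra of the Beauville--Bogomolov form.
\item The operator $\theta_j$ that acts on $H^{p,q}(Y_j)$ by $p-q$ belongs to $\liel_j\otimes\CC$.
\end{enumerate}
The construction involves only the graded ring structure and commutes with extension of the coefficient field.
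Hence $\liel_j\otimes\QQ_7$ is normalized by $\Gal(\bQ/K)$.

For the abelian factor we let $\liel_0=\End H^1(A,\QQ)$ act on the exterior algebra $H^*(A,\QQ)$ by derivations.
The operator $\theta_0$ acting on $H^{p,q}(A)$ by $p-q$ lies in $\liel_0\otimes\CC$.

\begin{lemma}
\label{llv narrow}
The representations $\liel_j\otimes\QQ_7$, $0\leq j\leq s$, are narrow.
\end{lemma}

\proof
For $j=0$ this holds because $H^1$ has weights $0$ and $1$. Let $j\geq 1$, and put $V=H^2(Y_j,\QQ_7)$ and $b=\dim V\geq 3$.
The Galois group normalizes the orthogonal Lie algebra, so it multiplies the quadratic form by a character $\nu$,
and $\liel_j\otimes\QQ_7\simeq\Lambda^2V\otimes\nu^{-1}$.
At each place over $7$, the weights of $V$ are $0,1,2$ with multiplicities $1,b-2,1$. So those of $\Lambda^2V$ lie in $\{1,2,3\}$.
The character $\nu$ is a quotient of $\Sym^2V$, hence Hodge--Tate, and the relation $\nu^b=\det(V)^2$ shows that its weight is $2$.
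\qed

\medskip
The sum $\liel=\liel_0\oplus\ldots\oplus\liel_s$ acts on $H^*(\tilde{X},\QQ)$ via the K\"unneth formula, and is normalized by $G$.
Thus $\liel^G$ acts on $H^*(X(\CC),\QQ)=H^*(\tilde{X},\QQ)^G$, preserving degrees.
For every $G$-stable subset $J\subset\{0,\ldots,s\}$, the operator
$$
\theta_J=\sum_{j\in J}\theta_j
$$
lies in $\liel^G\otimes\CC$.

\begin{proposition}
\label{commutes}
On $H^*(X(\CC),\CC)$, the operators $\theta_J$ commute with $F_\infty$.
\end{proposition}

\proof
Let $E$ be the image of $\liel^G$ in $\End H^i(X(\CC),\QQ)$. The action of $G$ is defined over $K$, so
$E\otimes\QQ_7$ is stable under $\Gal(\bQ/K)$ and is a subquotient of $\liel\otimes\QQ_7$.
It is narrow by Lemma \ref{llv narrow}, and commutes with $c$ by Proposition \ref{narrow}.
Hence $E$ and $E\otimes\CC$ commute with $F_\infty$.
\qed

\begin{corollary}
\label{forms}
The pullback to $\tilde{X}$ of a holomorphic form on $X_\CC$ comes from the factor $Z$.
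\end{corollary}

\proof
Take $J=\{0,\ldots,s\}$. Then $\theta_J$ acts on $H^{a,b}(A\times Y)\otimes H^*(Z)$ by $a-b$.
It is diagonalizable, with eigenvalues $\geq 0$ on $H^{p,0}(X_\CC)$ and $\leq 0$ on $H^{0,p}(X_\CC)$.
By Proposition \ref{commutes} and \eqref{swap}, it has the same eigenvalues on these two spaces.
So it vanishes on $H^{p,0}(X_\CC)$, which is the assertion.
\qed

\medskip
Without Calabi--Yau factors, one can say much more:

\begin{proposition}
\label{vanishes}
Suppose that $Z$ is a point. Then $A=0$, and all the operators $\theta_J$ vanish on $H^*(X(\CC),\CC)$.
\end{proposition}

\proof
Corollary \ref{forms} gives $\chi(\O_{X_\CC})=1$. So $\chi(\O_{\tilde{X}})\neq 0$ and $A=0$.
Now $Y$ is the universal covering, and complex conjugation on $X(\CC)$ lifts to an antiholomorphic automorphism $\varphi$ of $Y$.
This is an isomorphism from $Y$ to the product of the conjugate manifolds of the $Y_j$, so it respects the factors.
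Thus there is a permutation $\tau$ such that $\varphi^*$ maps $H^{p,q}(Y_j)$ to $H^{q,p}(Y_{\tau(j)})$, and consequently
$$
\varphi^*\circ\theta_J=-\theta_{\tau(J)}\circ\varphi^*.
$$
Let $J\subset\{1,\ldots,s\}$ be $G$-stable, and choose a $G$-invariant ample class $h$ on $\prod_{j\in J}Y_j$.
We may view it in $H^2(X(\CC),\QQ)$, and its component in $H^2(Y_j)$ is non-zero exactly for $j\in J$.
Lemma \ref{second cohomology} gives $\varphi^*(h)=-h$, whence $\tau(J)=J$.
So $\theta_J$ anticommutes with $F_\infty$ on the cohomology of $X(\CC)$. It also commutes with $F_\infty$,
by Proposition \ref{commutes}, and therefore vanishes.
\qed

\section{Free actions on products of hyperk\"ahler manifolds}
\label{Free actions}

Here we work over the complex numbers, and cohomology has complex coefficients unless indicated otherwise.
Let $G$ be a finite group acting freely on a product $Y=Y_1\times\ldots\times Y_s$ of projective hyperk\"ahler manifolds,
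with symplectic forms $\sigma_1,\ldots,\sigma_s$. We impose the condition found in Proposition \ref{vanishes}:
\begin{equation}
\label{condition}
\text{For each $G$-stable $J\subset\{1,\ldots,s\}$, the operator $\theta_J$ vanishes on $H^*(Y)^G$.}
\end{equation}
Write $S$ for the algebra of holomorphic forms on $Y$, and $S'$ for that on $Y_2\times\ldots\times Y_s$.

\begin{lemma}
\label{regular}
The representation of $G$ on $S$ is the regular representation.
\end{lemma}

\proof
The conjugate space $\bar{S}=H^*(Y,\O_Y)$ is concentrated in even degrees. By the holomorphic Lefschetz formula,
each $g\neq 1$ has trace zero on it. So $S$ is a multiple of the regular representation.
By \eqref{condition}, its only invariants are the constants.
\qed

\medskip
From now on we assume that $Y_1$ has dimension $2n\geq 4$. Set $\sigma=\sigma_1$ and $r=h^{1,1}(Y_1)\geq 1$.

\begin{proposition}
\label{stable factor}
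The group $G$ preserves the factor $Y_1$, and acts trivially on $H^{1,1}(Y_1)$.
\end{proposition}

\proof
Let $J$ be the orbit of the index $1$, let $H\subset G$ be its stabilizer, and put $m=|J|=[G:H]$.
The group $H$ acts on $\sigma$ by a character $\psi$. By Lemma \ref{regular}, the space
$S=\langle 1,\sigma,\ldots,\sigma^n\rangle\otimes S'$ is a sum of $m$ copies of the regular representation of $H$.
The same then holds for
$$
R=\langle\bar{\sigma},1,\sigma,\ldots,\sigma^{n-1}\rangle\otimes S'\simeq\psi^{-1}\otimes S.
$$
Hence the $H$-invariants in $U=H^{1,1}(Y_1)\otimes R$ have dimension $rm$.

Multiplication by $\sigma^{n-1}$ is an isomorphism $\Omega^1_{Y_1}\ra\Omega^{2n-1}_{Y_1}$.
So multiplication by $\sigma^a$ is injective on $H^{1,1}(Y_1)$ for $a\leq n-1$, and since $n\geq 2$ the same holds for $\bar{\sigma}$.
The images have different Hodge types. Thus the cup product embeds $U$ into $H^*(Y)$.
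In the K\"unneth decomposition, the classes in $U$ have odd Hodge indices in the first factor and even ones in all others.
The translates $gU$, $g\in G/H$, are therefore linearly independent, and each is stable under all the $\theta_j$.

For $u\in U^H$, the sum of the translates $gu$ is $G$-invariant. By \eqref{condition} it is annihilated by $\theta_J$ and by $\theta_{J'}$,
where $J'$ is the complement of $J$. By linear independence, $u$ itself is annihilated by both.
Their common kernel in $U$ is $H^{1,1}(Y_1)\otimes R_0$, where $R_0$ is spanned by $1$ and the products
$\bar{\sigma}\sigma_j$ with $j\in J\smallsetminus\{1\}$. This kernel has dimension $rm$, so it equals $U^H$.
As $1\in R_0$, we see that $H$ acts trivially on $H^{1,1}(Y_1)$, and then also on $R_0$.

The latter means that $H$ acts on every $\sigma_j$, $j\in J$, by the character $\psi$.
The $m(m+1)/2$ quadratic monomials in these forms are linearly independent, because $n\geq 2$, and all have character $\psi^2$.
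But $\psi^2$ occurs in $S$ with multiplicity $m$. Hence $m=1$ and $H=G$.
\qed

\medskip
Let $d$ be the order of the character $\psi$ by which $G$ acts on $\sigma$.
By the proposition, the image of $G$ in $\GL(H^2(Y_1))$ is cyclic of order $d$.

\begin{lemma}
\label{euler}
For all $p$ we have $\chi(\Omega^p_{Y_1})=(-1)^p(n+1)\dim H^{p,p}(Y_1)^G$.
\end{lemma}

\proof
The pullback of $\Omega^p_{Y_1}$ to $Y$ descends to a vector bundle on $Y/G$. Its Euler characteristic is
$\chi(\Omega^p_{Y_1})\dim(S')/|G|$, and $|G|=(n+1)\dim(S')$ by Lemma \ref{regular}.
Its total cohomology is the space of invariants in $\bigoplus_q H^{p,q}(Y_1)\otimes\bar{S}'$.
Applying \eqref{condition} to $\{1\}$ and to its complement, we see that this space is $H^{p,p}(Y_1)^G$,
placed in degree $p$.
\qed

\begin{proposition}
\label{two cases}
We have $n\geq 3$, and either $d=6$ or $(n,d)=(3,4)$.
\end{proposition}

\proof
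Lemma \ref{euler} and Proposition \ref{stable factor} give
\begin{equation}
\label{chi one}
\chi(\Omega^1_{Y_1})=-(n+1)r.
\end{equation}
For $n=2$ we have $h^{1,0}=h^{1,4}=0$ and $h^{1,3}=h^{1,1}$, so the left side is $-2r+h^{1,2}>-3r$. Hence $n\geq 3$.

The form $\sigma^d$ is invariant, so it vanishes by \eqref{condition}, and thus $d\geq n+1\geq 4$.
The trace of $g\in G$ on $H^2(Y_1,\QQ)$ is $r+\psi(g)+\psi(g)^{-1}$. It is rational, so $d$ is $4$ or $6$.
\qed

\medskip
The known deformation types of hyperk\"ahler sixfolds are the Hilbert scheme of three points on a K3 surface,
the generalized Kummer sixfold, and O'Grady's sixfold.

\begin{proposition}
\label{known sixfolds}
If $n=3$, then $Y_1$ belongs to none of these three deformation types.
\end{proposition}

\proof
For the Hilbert scheme we have $r=21$ and $\chi(\Omega^1)=-64$, and for the generalized Kummer sixfold
$r=5$ and $\chi(\Omega^1)=-8$, by \cite{Goettsche; Soergel 1993}. Both contradict \eqref{chi one}.

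Suppose that $Y_1$ is of O'Grady's type. By \cite{MRS 2018}, its odd cohomology vanishes and
$$
r=6,\qquad h^{3,1}=12,\qquad h^{2,2}=h^{2,4}=173,\qquad h^{3,3}=1144.
$$
So $\chi(\Omega^2)=348$ and $\chi(\Omega^3)=-1168$, and Lemma \ref{euler} gives
$$
\dim H^{2,2}(Y_1)^G=87,\qquad\dim H^{3,3}(Y_1)^G=292.
$$
Under the Lie algebra generated by the Lefschetz and dual Lefschetz operators, the standard representation
$\RR\oplus H^2\oplus\RR$ occurs in the real cohomology with multiplicity $135$, in the degrees $4,6,8$
(\cite{GKLR 2022}, Theorem 1.1). The part of degree four of this isotypic component complexifies to a subspace $M\subset H^{2,2}(Y_1)$
of dimension $135$, and the cup product $H^2(Y_1)\otimes M\ra H^6(Y_1)$ is injective.
As $M$ has codimension $38$ in $H^{2,2}(Y_1)$, the invariant classes in $M$ form a space of dimension at least $87-38=49$.
Multiplying with $H^{1,1}(Y_1)$, on which $G$ acts trivially, we get
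$\dim H^{3,3}(Y_1)^G\geq 6\cdot 49=294$. This is a contradiction.
\qed

\section{Elimination of characters of order six}
\label{Order six}

We return to our scheme $X$ over $\ZZ$, and assume that the universal covering of $X_\CC$ is a product
$Y=Y_1\times\ldots\times Y_s$ of projective hyperk\"ahler manifolds, with $\dim Y_1=2n\geq 4$.
By Proposition \ref{vanishes}, the results of the preceding section apply, and we keep its notation.

\begin{proposition}
\label{not six}
The case $d=6$ does not occur.
\end{proposition}

\proof
Assume $d=6$. We shall construct a quadratic field that is unramified at every prime.

Regard $Y$ as a variety over $\bQ$, and let $\Pi$ be the group of automorphisms of the scheme $Y$ over $X_\QQ$.
Since $Y\ra X_\bQ$ is the universal \'etale covering, there is an exact sequence
$$
1\longrightarrow G\longrightarrow\Pi\longrightarrow\Gamma\longrightarrow 1.
$$
The group $\Pi$ acts on the ring $H^*(Y,\QQ_7)$, and induces the Galois action on the $G$-invariants.
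Its elements are semilinear automorphisms, so they permute the factors $Y_j$.
An ample class on $Y_1$ is $G$-invariant by Proposition \ref{stable factor}, and thus spans a $\Pi$-stable line by
Lemma \ref{second cohomology}. Hence $\Pi$ preserves the factor $Y_1$.
It therefore acts by conjugation on the image $C$ of $G$ in $\GL(H^2(Y_1,\QQ_7))$, which is cyclic of order six.
The subgroup $G$ acts trivially, and we obtain a character
$$
\delta:\Gamma\longrightarrow\Aut(C)=\{\pm1\}.
$$
A lift of $c$ induces an antiholomorphic automorphism of $Y(\CC)$. This sends $\sigma$ to a multiple of $\bar{\sigma}$,
and so transforms $\psi$ into $\psi^{-1}$. Thus $\delta(c)=-1$.

A surjection $G\ra C\ra\ZZ/3\ZZ$ defines a non-zero class in $H^1(X_\bQ,\ZZ/3\ZZ)=\Hom(G,\ZZ/3\ZZ)$,
on which $\Gamma$ acts by $\delta$. So $\delta$ is continuous, and by smooth proper base change it is unramified outside $3$.

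It remains to treat the prime $3$. The field $\QQ_7$ contains the sixth roots of unity, so
$$
H^2(Y_1,\QQ_7)=H^2(Y_1,\QQ_7)^G\oplus L_+\oplus L_-,
$$
where $C$ acts on the lines $L_\pm$ by its two faithful characters.
The lifts of $\gamma\in\Gamma$ interchange these lines exactly if $\delta(\gamma)=-1$.
Since $n\geq 3$, the classes $\sigma^3$ and $\bar{\sigma}^3$ are linearly independent.
As the eigenspace decomposition is defined over $\QQ(\sqrt{-3})$, the cubes $L_+^3$ and $L_-^3$ are two distinct lines in $H^6(Y,\QQ_7)$.
On both, $G$ acts through the quotient of order two of $C$. Hence both lie in $H^6(X',\QQ_7)$,
where $X'\ra X_\bQ$ is the corresponding \'etale double covering.

Let $I\subset\Gamma$ be an inertia group over $3$, and $B\subset\bQ^I$ the associated strict henselization of $\ZZ_{(3)}$.
Smooth proper base change gives $H^1(X_B,\ZZ/2\ZZ)=H^1(X_\bQ,\ZZ/2\ZZ)$.
So $X'$ is the geometric generic fiber of a finite \'etale covering of $X_B$, which is smooth and proper over $B$.
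The resulting action of $I$ on $X'$ is trivial on $7$-adic cohomology.
Lifting from $X'$ to $Y$, we see that every $\gamma\in I$ has a lift in $\Pi$ that fixes $L_+^3$. Thus $\delta(I)=1$.

Altogether $\delta$ is non-trivial and unramified at every prime, which contradicts Minkowski's theorem.
\qed

\section{Proof of the main results}
\label{Proof}

We can now state and prove the general result.

\begin{theorem}
\label{structure}
Let $X$ be a smooth proper scheme over $\ZZ$ whose complex fiber is connected and projective with $c_1=0$,
and let $A\times Y\times Z\ra X_\CC$ be a Galois covering as in Section \ref{Decomposition}.
\begin{enumerate}
\item The pullback of every holomorphic form on $X_\CC$ comes from $Z$.
\item If $A\neq 0$, or more generally if $\chi(\O_{X_\CC})=0$, then $\dim Z\geq 5$ and $Z$ has a factor of odd dimension.
\item If $Z$ is a point, then $A=0$, and each factor of $Y$ is a K3 surface or a sixfold outside the three known deformation types.
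The covering group preserves each six-dimensional factor, acts trivially on its $H^{1,1}$,
and acts on its symplectic form by a character of order four.
\end{enumerate}
\end{theorem}

\proof
The first assertion is Corollary \ref{forms}. If $\chi(\O_{X_\CC})=0$, there is a non-zero holomorphic form of odd degree on $X_\CC$.
Its degree is at least five by \eqref{low degree}, and it comes from $Z$. This gives the second assertion.

Suppose that $Z$ is a point. By Proposition \ref{vanishes} we have $A=0$, and condition \eqref{condition} holds.
For a factor of $Y$ of dimension $2n\geq 4$, Propositions \ref{two cases} and \ref{not six} leave only $(n,d)=(3,4)$.
The remaining statements are Propositions \ref{stable factor} and \ref{known sixfolds}.
\qed

\begin{corollary}
\label{no enriques}
If an Enriques manifold is the complex fiber of a smooth proper scheme over $\ZZ$, then it has dimension six and index four,
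and its universal covering lies outside the three known deformation types.
\end{corollary}

\proof
There is no Enriques surface over $\ZZ$, by \cite{Schroeer 2023}, Theorem 5.1.
In higher dimensions we apply the third part of Theorem \ref{structure}. The index is four because
the fundamental group acts faithfully on the symplectic form (\cite{Oguiso; Schroeer 2011}, Lemma 2.3).
\qed

\begin{corollary}
In the situation of Theorem \ref{structure}, suppose that $1\leq\dim X_\CC\leq 5$.
Then the universal covering of $X_\CC$ is a Calabi--Yau manifold of dimension four or five, or a product of two K3 surfaces.
\end{corollary}

\proof
The second part of the theorem gives $A=0$. In odd dimensions we have $\chi(\O_{X_\CC})=0$,
so the same part shows that the covering equals $Z$ and has dimension five. It then has a single factor.
In even dimensions, either $Z$ is a Calabi--Yau fourfold, or $Z$ is a point and $Y$ is a product of K3 surfaces by the third part.
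A single K3 surface cannot occur, by \eqref{low degree} and Corollary \ref{no enriques}.
\qed

\end{document}
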